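\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\uchi}{\underline{\chi}}
\newcommand{\smat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
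\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A $p$-adic Hermitian Ikeda lift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F33, 11F50, 11F55}
\keywords{$p$-adic automorphic forms, overconvergence, Hermitian modular forms}

\begin{abstract}
For an imaginary quadratic field $K$ of class number one and prime discriminant, and a prime $p$ split in $K$, Berger and Klosin lifted Hida families to families of Hermitian Maass forms on $\U(2,2)$. We construct such a lift in every degree $n\geq2$, for every $K$, every $p$ and every tame level, and for Coleman families as well as Hida families. It specializes to a Hermitian Ikeda lift at every classical cuspidal point. The lift comes from one continuous linear map on the space of $p$-adic cusp forms. We prove that this map preserves overconvergence in every $p$-adic weight, with no assumption on the slope.
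\end{abstract}

\maketitle

\section{Introduction}

Many arithmetic applications of a lifting of modular forms require it to vary in $p$-adic families. Such variation was established by Stevens \cite{Stevens} for the Shintani lifting and by Guerzhoy \cite{Guerzhoy} for the Saito--Kurokawa lifting. Kawamura \cite{Kawamura} treated the symplectic Ikeda lifts of Hida families of tame level one.

The unitary counterpart of the Saito--Kurokawa lift is the Hermitian Maass lift of Kojima, Gritsenko and Krieg \cite{Kojima,Gritsenko,Krieg}, attached to an imaginary quadratic field $K$ of discriminant $-D$. Berger and Klosin \cite[Theorem 6.3]{BK} interpolated it along a Hida family of tame level $D$. They assume that $K$ has class number one, that $D$ is prime, that $p$ splits in $K$ and that $p\equiv1\pmod{\#\Oo_K^\times}$. Their interpolation covers almost all weights in one class modulo $p-1$, with trivial character at $p$.

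On the classical side much more is known. Ikeda \cite{Ikeda} constructed lifts of level one to $\U(n,n)$ for all $n$. Vu \cite{Vu} extended the Maass lift to all levels prime to $D$. Adelic lifts of arbitrary Hilbert cusp forms are due to Yamana \cite{Yamana} for odd $n$ and to Takeda \cite{Takeda} for even $n$. These are results on classical forms, and we know of no $p$-adic interpolation of the Hermitian Maass or Ikeda lift beyond \cite{BK}.

In this paper $K$, $p$, the degree $n\geq2$, the tame level and the tame character are all arbitrary. In particular $p$ may be inert, ramified or equal to $2$. We lift every Hida family and every Coleman family to a family of Hermitian forms of degree $n$ with explicit Fourier coefficients (Theorem \ref{main}). At every classical cuspidal point, including those of weight one and those with wildly ramified character, the specialization is a classical Hermitian cusp form. At every point it is overconvergent. The lift never vanishes if $n\not\equiv2\pmod4$. In the remaining degrees it can vanish only at points with complex multiplication.

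These families come from a single linear map $\mL$ on the space of all $p$-adic cusp forms, and our results on overconvergence concern this map. We show that $\mL f$ is overconvergent whenever $f$ is, in any $p$-adic weight (Theorem \ref{anyweight}). Here $f$ need not be an eigenform or have finite slope. Overconvergence is defined throughout by Katz expansions with respect to a form $\E\equiv1\pmod p$ of some weight $w$. In integral weight no radius is lost: for $r\leq w/(w+1)$ the lift of an $r$-overconvergent form is $r$-overconvergent (Theorem \ref{radius}).

In this range of $r$ the result is sharp, since there is a converse (Theorem \ref{converse}). We prove the converse only in integral weight, for $n\not\equiv3\pmod4$, and, if $n$ is even, for $D$ prime to $p$ and to the Hermitian tame level. For $n\equiv3\pmod4$ a form which is not overconvergent can have a classical lift (Remark \ref{E2}).

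There are two difficulties. The first is that arithmetic points have arbitrary powers of $p$ in their level, so one cannot reduce to oldforms as in \cite{BK}. We single out, in every level, a lift whose local factor at $p$ is a power of the Hecke operator at $p$. Its modularity is proved by the Fourier--Jacobi method of \cite{IkedaJ,Ikeda,Yamana}. Each of its Fourier coefficients is given by a $p$-integral Hecke operator, and this yields $\mL$.

The second difficulty is that $\mL$ does not commute with multiplication by $\E$, so a Katz expansion cannot be lifted term by term. We move each term in a $p$-adic family of weights. In large weight its lift is exponentially close to a classical form of level prime to $p$, and Newton's interpolation formula carries this information back to the original weight. Interpolation in the weight was used by Advocaat, Kiming and Wiese \cite{AKW} to study Katz expansions attached to the Eisenstein family.

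The paper is organized as follows. Section \ref{s2} collects facts on the Hermitian modular group and the Siegel series. Section \ref{s3} contains the local computations. In section \ref{s4} we construct the classical lift and a descent, and in section \ref{s5} we determine the Hecke action. Section \ref{s6} is devoted to overconvergence, and section \ref{s7} to families.

\section{The Hermitian forms and the Siegel series}\label{s2}

Let $K$ have discriminant $-D$, ring of integers $\Oo$, inverse different $\mD^{-1}$ and quadratic character $\chi_K$. Fix $n\geq2$. Let $\chi$ be the primitive character attached to $\chi_K^{n-1}$ and $D_n$ its conductor. Thus $D_n=D$ for even $n$ and $D_n=1$ for odd $n$. Write $\chi=\prod_{\ell\mid D_n}\chi_\ell$ as a product of Dirichlet characters of prime power conductor. For any prime $\ell$ let $\uchi_\ell=(-D,\cdot)_\ell^{\,n-1}$, a character of $\Q_\ell^\times$. Put
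$$\sigma=(-1)^{\lfloor n/2\rfloor},\qquad \nu(m)=\prod_{\ell\mid D_n}(1+\chi_\ell(\sigma m)),\qquad e[z]=e^{2\pi iz}.$$

We write $X^*={}^t\overline X$ and $T[X]=X^*TX$. Let $\mS_j$ be the lattice of Hermitian $j\times j$ matrices with entries in $\mD^{-1}$ and diagonal in $\Z$. Let $\mS_j^+$ be its subset of positive definite matrices, and $\mS_{j,\ell}=\mS_j\otimes\Z_\ell$. For $T$ of size $j$ put $\Delta(T)=D^{\lfloor j/2\rfloor}\det T$; this is integral on $\mS_j$. For $S$ of size $n-1$ set
$$u_x=\begin{bmatrix}I_{n-1}&x\\0&1\end{bmatrix},\qquad T_S(x,t)=(S\oplus t)[u_x]=\begin{bmatrix}S&Sx\\x^*S&t+S[x]\end{bmatrix}.$$
Then $\Delta(T_S(x,t))=D_n\Delta(S)t$.

Let $G=\SU(n,n)$ be defined by $J=\smat0{-I_n}{I_n}0$. It contains $\bm(A)=\diag(A,A^{*-1})$ for $\det A$ rational, and $\bn(B)=\smat IB0I$ and $\bn^-(B)=\smat I0BI$ for $B$ Hermitian. Let $\iota:\SL_2\to G$ be the embedding in the coordinates $n$ and $2n$. If $C_g,D_g$ are the lower blocks of $g\in G(\Z)$, then $\det D_g\in\Z$. Let $\Gamma_0^{(n)}(M)\subset G(\Z)$ be defined by $C_g\equiv0\pmod M$.

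For a Dirichlet character $\psi$ modulo $M$, let $S_k^{(n)}(M,\psi)$ be the space of Hermitian cusp forms with $F|_kg=\psi(\det D_g)F$ for $g\in\Gamma_0^{(n)}(M)$. We omit the superscript for elliptic forms, and write $F=\sum C_F(T)q^T$ with $q^T=e[\tr TZ]$. The forms we construct satisfy $C_F(T[A])=C_F(T)$ for all $A\in\GL_n(\Oo)$. So they are also modular, with a character, for the corresponding subgroup of $\U(n,n)(\Z)$.

The following extends \cite[Proposition 2.9]{BK}.

\begin{prop}\label{generation}
The group $\Gamma_0^{(n)}(M)$ is generated by $\iota(\Gamma_0(M))$, $\bm(\SL_n(\Oo))$ and the $\bn(B)$ with $B$ integral.
\end{prop}

\begin{proof}
Let $\Gamma'$ be the subgroup they generate. The group $\SL_n(\Oo)$ is transitive on unimodular columns $y$, and the matrices $yy^*$ span the integral Hermitian matrices. So $\bn^-(MB)\in\Gamma'$ for all integral $B$.

Let $(a;c)$ be the first column of $g\in\Gamma_0^{(n)}(M)$. We claim that $a+Bc$ is unimodular for some integral $B$. This is clear if $c=0$, so we may assume $c_1\neq0$. Put $h=2c_1\overline c_1$. For each $\ell\mid h$ there is a $B$ modulo $\ell$ with $a+Bc$ nonzero at all primes above $\ell$. Indeed, if $\ell$ is not split, $B=0$ or $B=I$ works. If $\ell$ is split, each of the two conditions fails for a proportion at most $\ell^{-n}\leq1/4$ of all $B$.

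So we may assume that $a$ is nonzero at all primes dividing $h$. Using a $B\equiv0\pmod h$ we may also assume $a_2\neq0$. Now $B=\diag(hb,0,\dots,0)$ changes only $a_1$, to $a_1+hbc_1$. For each $\ell\nmid h$ dividing $a_2\overline a_2$, this is prime to $\ell$ unless $b$ lies in one of at most two classes modulo $\ell$. Since $\ell\geq3$, the claim follows.

Multiplying $g$ on the left by elements of $\Gamma'$ we can therefore make $a={}^t(1,0,\dots,0)$. Then $c_1\in M\Z$, as $a^*c$ is real, and some $\bn^-(MB)$ makes $c=0$. Now $g$ is the product of an element of $\Gamma_0^{(n-1)}(M)$, acting in the last $n-1$ coordinates, and of an integral $\bm(A)\bn(B)$ with $A$ unipotent. We conclude by induction, since $\SU(1,1)=\SL_2$.
\end{proof}

Let $e_\ell$ be the character of $\Q_\ell$ with $e_\ell(x)=e[-x]$ on $\Z[1/\ell]$. Let $I(s)$ be the space of smooth functions on $G(\Q_\ell)$ with $\varphi(\bm(A)\bn(B)g)=|\det A|^s\varphi(g)$. Let $\varphi_s\in I(s)$ be equal to $1$ on $G(\Z_\ell)$. The Siegel series
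$$b_\ell(T,s)=\int\varphi_s(J\bn(B))e_\ell(-\tr TB)\,dB$$
converges absolutely for $\operatorname{Re}s>2n$ and vanishes unless $T\in\mS_{n,\ell}$. It is unchanged by $T\mapsto zT[A]$ for $z\in\Z_\ell^\times$ and $A\in\GL_n(\Oo_\ell)$.

We use the following facts from \cite[Theorem 13.6]{Shimura} and \cite[\S2]{Ikeda}. Let $T\in\mS_{n,\ell}$ be nonsingular and $e=\ord_\ell\Delta(T)$. Then
$$b_\ell(T,s)=F_\ell(T;\ell^{-s})\prod_{i=0}^{n-1}(1-\chi_K^i(\ell)\ell^{i-s}),$$
where $\chi_K^i$ is taken primitive, and $F_\ell(T;X)\in\Z[X]$ has degree $e$ and constant term $1$. The homogeneous polynomial $P_\ell(T;\alpha,\beta)=\alpha^eF_\ell(T;\ell^{-n}\beta/\alpha)$ satisfies
\begin{equation}\label{FE}
P_\ell(T;\beta,\alpha)=\uchi_\ell(\sigma\Delta(T))P_\ell(T;\alpha,\beta).
\end{equation}

For $m\in\Z_\ell$ of valuation $e$ put
$$Q_\ell(m;\alpha,\beta)=\begin{cases}\sum_{i=0}^e\alpha^{e-i}(\chi(\ell)\beta)^i&\ell\nmid D_n,\\ \alpha^e+\uchi_\ell(\sigma m)\beta^e&\ell\mid D_n,\ e>0,\\ 1&\ell\mid D_n,\ e=0.\end{cases}$$
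If $\ell\nmid D_n$, then \eqref{FE} says that $P_\ell$ is symmetric in $\alpha$ and $\chi(\ell)\beta$. If $\ell\mid D_n$, it relates the coefficients of $\alpha^{e-j}\beta^j$ and $\alpha^j\beta^{e-j}$. In both cases we get
\begin{equation}\label{PQ}
P_\ell(T;\alpha,\beta)=\sum_{0\leq j\leq e/2}z_j(\alpha\beta)^jQ_\ell(\Delta(T)/\ell^{2j};\alpha,\beta),\qquad z_0=1,\quad z_j\in\ell^{-nj}\Z.
\end{equation}
Moreover, if $\ell\mid D_n$ and $e$ is even, then $z_{e/2}=0$ unless $\uchi_\ell(\sigma\Delta(T))=1$.

\begin{lemma}\label{matrices}
\begin{enumerate}
\item The values of $\Delta$ on $\mS_n^+$ are the integers $m\geq1$ with $\nu(m)\neq0$.
\item If $n\not\equiv3\pmod4$, there is $S_0\in\mS_{n-1}^+$ with $\Delta(S_0)=1$ such that, for $m\in\Z$, exactly $\nu(m)$ classes $x\in(K/\Oo)^{n-1}$ satisfy $T_{S_0}(x,m/D_n)\in\mS_n$. The corresponding local count at $\ell$ is $\nu_\ell(m)=1+\chi_\ell(\sigma m)$ if $\ell\mid D_n$, and $\nu_\ell(m)=1$ otherwise.
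\end{enumerate}
\end{lemma}

\begin{proof}
First, any $T_1\in\mS_j$ with $\det T_1>0$ is $\SL_j(\Oo_\ell)$-equivalent, for all $\ell$, to one matrix in $\mS_j^+$. Indeed, let $T_0=\diag(1,\dots,1,\det T_1)$. Local Hermitian forms are classified by rank and determinant, so $T_1=T_0[g_\ell]$, with $g_\ell$ integral for almost all $\ell$. Multiplying $g_\ell$ by a diagonal isometry of $T_0$, we may assume $\det g_\ell=1$. Strong approximation gives $g\in\SL_j(K)$ lying in all $g_\ell\SL_j(\Oo_\ell)$, and we take $T_0[g]$.

Let $H=\frac1{\sqrt{-D}}\smat01{-1}0$, so $\det H=-1/D$. For (2) apply the above to $H^{\oplus(n-1)/2}$ if $n\equiv1\pmod4$, and to $H^{\oplus(n-2)/2}\oplus(-\sigma)$ if $n$ is even. In the first case only $x=0$ occurs. In the second we are counting $x\in\mD^{-1}/\Oo$ with $Dx\overline x\equiv\sigma m\pmod D$. This count is $\nu(m)$, prime by prime \cite[\S4, (5)]{Krieg}.

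For (1), the case $e=0$ of \eqref{FE} gives $\nu(\Delta(T))\neq0$. The converse follows from (2) for even $n$, and by using $H^{\oplus(n-1)/2}\oplus(\sigma m)$ for odd $n$.
\end{proof}

\section{Some transformation properties of the local coefficients}\label{s3}

Fix a prime $\ell$ and a nonsingular $S\in\mS_{n-1,\ell}$. Let $L=\Oo_\ell^{n-1}$, and let $L^\vee=\{x:Sx\in\mD^{-1}L\}$ be its dual for the quadratic form $S[x]$. Let $\omega$ be the Weil representation of $\SL_2(\Q_\ell)$ on $C_c^\infty(K_\ell^{n-1})$ attached to this form and $e_\ell$. Thus $w_0=\smat0{-1}10$ acts by a multiple of the Fourier transform, and
$$\omega(\bn(b))\phi(x)=e_\ell(bS[x])\phi(x),\qquad\omega(\diag(a,a^{-1}))\phi(x)=\uchi_\ell(a)|a|^{n-1}\phi(ax).$$
It extends to the Jacobi group generated by $\iota(\SL_2)$, the $\bm(u_y)$ and the $\bn(B)$, by
$$\omega(\bm(u_y))\phi(x)=\phi(x+y),\qquad\omega(\bn(B))\phi(x)=e_\ell(\tr T_S(x,0)B)\phi(x).$$

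We realize generic representations $\pi$ of $\GL_2(\Q_\ell)$ in their Kirillov models, where $\smat ab01$ sends $\xi(t)$ to $e_\ell(bt)\xi(at)$. So $\pi\otimes\omega$ is a space of functions of $(t,x)$. Functions on $\mS_{n,\ell}$ are extended by zero to all Hermitian matrices.

The argument for the next proposition is the local Fourier--Jacobi construction of Ikeda \cite{IkedaJ}; compare \cite{Yamana}.

\begin{prop}\label{good}
Let $\pi=\Ind(\mu_2\uchi_\ell,\mu_1)$ with $\mu_1,\mu_2$ unramified and unitary. For nonsingular $T\in\mS_{n,\ell}$ put $c_\ell(T)=|\Delta(T)|^{1/2}P_\ell(T;\mu_1(\ell),\mu_2(\ell))$. Then $\Psi(t,x)=c_\ell(T_S(x,t))$ lies in $\pi\otimes\omega$ and is fixed by $\SL_2(\Z_\ell)$.
\end{prop}

\begin{proof}
Let $\mu_2$ vary over all unramified quasi-characters, and define $s$ by $|\cdot|^s=|\cdot|^n\mu_2\mu_1^{-1}$. Suppose first that $\operatorname{Re}s$ is large. Then $\Psi$ is a multiple of $|t|^{1/2}\mu_1(t)b_\ell(T_S(x,t),s)$.

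Write $J=J'\iota(w_0)$, and let $\rho$ denote right translation. For $\varphi\in I(s)$ put
$$\mA\varphi(x)=\int\varphi\bigl(J'\bn(z\oplus0)\bm(u_x)\bigr)e_\ell(-\tr Sz)\,dz,$$
where $z$ runs over Hermitian matrices of size $n-1$. If the upper left block of $B$ vanishes, then $J'\bn(B)J'^{-1}$ is a unipotent element of the Siegel parabolic. Hence $\mA$ intertwines $\rho$ and $\omega$ on all $\bn(B)$ and $\bm(u_y)$. In particular $\mA\varphi\in C_c^\infty$, because $\varphi$ is smooth. Also
$$\mA\rho(\iota\diag(a,a^{-1}))\varphi(x)=|a|^s\mA\varphi(ax).$$
It follows that $\Phi_\varphi(g)=\omega(g)^{-1}\mA\rho(\iota g)\varphi$ satisfies
$$\Phi_\varphi\left(\smat a*0{a^{-1}}g\right)=\uchi_\ell(a)|a|^{s-n+1}\Phi_\varphi(g).$$
So $\varphi\mapsto\Phi_\varphi$ is a map $I(s)\to\Ind(\mu_2\uchi_\ell,\mu_1)\otimes\omega$, equivariant for the Jacobi group.

Now write $B=\smat zy{y^*}b$ and integrate over $z$, $y$, $b$ in this order. Conjugation by $\iota(w_0)$ takes $\bn\left(\smat0y{y^*}0\right)$ to $\bm(u_{-y})$. So, up to constant factors,
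\begin{align*}
\int\varphi(J\bn(B))e_\ell(-\tr(S\oplus t)B)\,dB&=\iint\mA\rho(\iota(w_0\bn(b)))\varphi(y)\,dy\;e_\ell(-tb)\,db\\
&=\int\Phi_\varphi(w_0\bn(b))(0)\,e_\ell(-tb)\,db.
\end{align*}
Taking $\varphi=\rho(\bm(u_x))\varphi_s$, we find that $\Psi$ is a multiple of
$$|t|^{1/2}\mu_1(t)\int\Phi_{\varphi_s}(w_0\bn(b))(x)\,e_\ell(-tb)\,db.$$
This is the Kirillov function of $\Phi_{\varphi_s}$.

The vector $\Phi_{\varphi_s}$ lies in the space of $\SL_2(\Z_\ell)$-invariants of $\Ind(\mu_2\uchi_\ell,\mu_1)\otimes\C[L^\vee/L]$. This space is finite dimensional, and after restriction of functions to $\SL_2(\Z_\ell)$ it does not depend on $s$. Let $\Psi_1,\dots,\Psi_d$ be the Kirillov functions of a basis. Their values, and those of $\Psi$, are entire in $s$. So the linear dependence of $\Psi,\Psi_1,\dots,\Psi_d$ persists for all $s$. For unitary $\mu_2$ the representation $\pi$ is irreducible, so the $\Psi_i$ are independent and $\Psi$ is in their span.
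\end{proof}

For $h\in\Z_\ell$ let $K_0(h)$ be the group of $\smat abcd\in\SL_2(\Z_\ell)$ with $c\in h\Z_\ell$. We regard characters of $\Z_\ell^\times$ as functions of the entry $d$.

\begin{prop}\label{bad}
Let $a\geq1$ and let $\psi_\ell$ be a character of $(\Z/\ell^a)^\times$. Let $\pi$ be any irreducible generic representation, and suppose $K_0(\ell^aD_n)$ acts on $\xi\in\pi$ by $\psi_\ell^{-1}\uchi_\ell$. For nonsingular $T\in\mS_{n,\ell}$ put $c_\ell(T)=\xi(\Delta(T))$. Then $\Psi(t,x)=c_\ell(T_S(x,t))$ lies in $\pi\otimes\omega$, and $K_0(\ell^a)$ acts on it by $\psi_\ell^{-1}$.
\end{prop}

\begin{proof}
Let $\Psi'(t,x)=\xi(D_n\Delta(S)t)\,1_{L^\vee}(x)$. The first factor is $\pi(\diag(D_n\Delta(S),1))\xi$, so it is fixed by $\bn^-(\ell^a\Z_\ell)$. So is the second, since its Fourier transform is supported on $L$, where $S[x]$ is integral. The diagonal torus of $K_0(\ell^a)$ acts on $\Psi'$ by $\psi_\ell^{-1}$. Now
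$$\Psi=1_{\Z_\ell}(t+S[x])\,\Psi'=\int_{\Z_\ell}\bn(b)\Psi'\,db.$$
By the Iwahori decomposition of $K_0(\ell^a)$, this is the projection of $\Psi'$ to the $\psi_\ell^{-1}$-eigenspace.
\end{proof}

\begin{lemma}\label{localdescent}
In Proposition \ref{good} let $S=S_0$ be as in Lemma \ref{matrices}(2). Then for nonzero $m\in\Z_\ell$,
$$\sum_{x\in L^\vee/L}\Psi(m/D_n,x)=\nu_\ell(m)|m|^{1/2}Q_\ell(m;\mu_1(\ell),\mu_2(\ell)).$$
\end{lemma}

\begin{proof}
Regard both sides as functions on $\Q_\ell^\times$ supported in $\Z_\ell$. Since $D_nS[x]$ is integral on $L^\vee$, the transpose of $K_0(D_n)$ acts on $1_{L^\vee}$ by $\uchi_\ell$. As $\omega$ is unitary, the left side is a vector of $\pi$ on which $K_0(D_n)$ acts by $\uchi_\ell$.

The same holds for the right side. If $\ell\nmid D_n$, it is the spherical vector. If $\ell\mid D_n$, it is $\xi_1(m)+\uchi_\ell(\sigma m)\xi_2(m)$, where $\xi_i=|\cdot|^{1/2}\mu_i1_{\Z_\ell}$ are the new vectors of $\pi$ and $\pi\otimes\uchi_\ell$.

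The two sides agree on $\Z_\ell^\times$, where $P_\ell=1$. So their difference is fixed by $\bn(\ell^{-1}\Z_\ell)$ and by $\bn^-(D_n\Z_\ell)$. If $\ell\nmid D_n$, these generate $\SL_2(\Q_\ell)$. If $\ell\mid D_n$, they generate a group containing $\diag(z,z^{-1})$ for all units $z\equiv1\pmod{\ell^{-1}D_n}$, and $\uchi_\ell$ is nontrivial on these. In both cases the difference is zero.
\end{proof}

\section{Ikeda lift of forms of arbitrary level}\label{s4}

Let $M\geq1$ and $\kappa\geq1$, let $\psi$ be a character modulo $M$, and put $k=\kappa+n-1$. Let $\T_\ell$ be the usual Hecke operator on $S_\kappa(MD_n,\psi\chi)$, for every prime $\ell$. For $d$ prime to $M$ put $\langle d\rangle=\psi(d)d^{\kappa-1}$. For $\ell\nmid M$ introduce $\alpha_\ell,\beta_\ell$ by
\begin{equation}\label{satake}
\alpha_\ell+\chi(\ell)\beta_\ell=\T_\ell,\qquad\alpha_\ell\beta_\ell=\langle\ell\rangle.
\end{equation}
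If $\ell\mid D_n$, this means $\alpha_\ell=\T_\ell$ and $\beta_\ell=\langle\ell\rangle\T_\ell^{-1}$. Here $\T_\ell$ is invertible, since its eigenvalues satisfy $\alpha\overline\alpha=\ell^{\kappa-1}$ \cite[Theorem 4.6.17]{Miyake}. If $\ell\nmid D_n$, then $Q_\ell(\ell^e;\alpha_\ell,\beta_\ell)$ is the Hecke operator of index $\ell^e$. So by \eqref{PQ} we have well defined operators
\begin{align*}
t(T)&=\prod_{\ell\mid M}\T_\ell^{\ord_\ell\Delta(T)}\prod_{\ell\nmid M}P_\ell(T;\alpha_\ell,\beta_\ell),\\
t^*(m)&=\prod_{\ell\mid M}\T_\ell^{\ord_\ell m}\prod_{\ell\nmid M}Q_\ell(m;\alpha_\ell,\beta_\ell).
\end{align*}
By \eqref{PQ} and the sentence following it,
\begin{equation}\label{triangular}
t(T)=t^*(\Delta(T))+\sum_{d>1}z(T,d)\langle d\rangle\,t^*(\Delta(T)/d^2),\qquad z(T,d)\in\Z[1/d],
\end{equation}
where the sum is over $d$ prime to $M$ with $d^2\mid\Delta(T)$ and $\nu(\Delta(T)/d^2)\neq0$.

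\begin{definition}\label{deflift}
For $f=\sum a_m(f)q^m\in S_\kappa(MD_n,\psi\chi)$ set
$$\mL_Mf=\sum_{T\in\mS_n^+}a_1(t(T)f)\,q^T,\qquad f^*=\sum_{m\geq1}\nu(m)a_1(t^*(m)f)\,q^m.$$
\end{definition}

For odd $n$ we have $f^*=f$. For even $n$, $f^*$ plays the role of the plus-space form attached to $f$. For $M=1$ and $f$ a newform, $\mL_1f$ is the lift of \cite{Ikeda}.

\begin{thm}\label{lift}
The series $\mL_Mf$ belongs to $S_k^{(n)}(M,\psi)$.
\end{thm}

\begin{proof}
The Siegel series are bounded on $\operatorname{Re}s=2n+1$, uniformly in $T$ and $\ell$. So the coefficient of $X^i$ in $F_\ell(T;X)$ is $O(\ell^{(2n+1)i})$. Hence the coefficients of $F=\mL_Mf$ grow polynomially in $\Delta(T)$, and $F$ is holomorphic. It is invariant under $\bm(\SL_n(\Oo))$ and the integral $\bn(B)$.

By linearity we may assume that $f$ is a pure tensor in a unitary cuspidal representation $\pi$. Then $a_m(f)=m^{\kappa/2}\prod_\ell\xi_\ell(m)$, where $\xi_\ell\in\pi_\ell$ is invariant under $\Z_\ell^\times$. For $\ell\mid M$ the vector $\xi_\ell$ is as in Proposition \ref{bad}, with $a=\ord_\ell M$ and $\psi_\ell$ the $\ell$-part of $\psi$. For $\ell\nmid M$ it is the normalized new vector. In that case $\pi_\ell$ is as in Proposition \ref{good}, with $(\alpha_\ell,\beta_\ell)=\ell^{(\kappa-1)/2}(\mu_1(\ell),\mu_2(\ell))$. The $\mu_i$ are unitary by the theorems of Deligne and Deligne--Serre, or by \cite[Theorem 4.6.17]{Miyake} if $\ell\mid D_n$. With $c_\ell$ as in these two propositions,
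\begin{equation}\label{product}
C_F(T)=\Delta(T)^{\kappa/2}\prod_\ell c_\ell(T).
\end{equation}

Fix $S\in\mS_{n-1}^+$. For $\Psi$ in the restricted tensor product of the $\pi_\ell\otimes\omega$ put
$$\mathcal J(\Psi)=\sum_{t\in\Q_{>0}}\ \sum_{x\in K^{n-1}}t^{\kappa/2}\Psi(t,x)\,q^{T_S(x,t)}.$$
This is a finite sum of products of a cusp form of weight $\kappa$ in $Z_{nn}$ and a Jacobi theta series of weight $n-1$. The transformation laws of these two factors give
\begin{equation}\label{equivariance}
\mathcal J(\Psi)|_k\iota(\gamma)=\mathcal J(\gamma^{-1}\Psi)\qquad(\gamma\in\SL_2(\Q)).
\end{equation}
Let $F_S$ be the part of $F$ indexed by the $T$ with upper left block $S$. By \eqref{product} it is a multiple of $\mathcal J(\bigotimes\Psi_\ell)$, with $\Psi_\ell$ as in section \ref{s3}. Here $\Psi_\ell=\xi_\ell\otimes1_L$ for $\ell\nmid MD\Delta(S)$, by Proposition \ref{good}. Propositions \ref{good} and \ref{bad} now give $F_S|_k\iota(\gamma)=\psi(d)F_S$ for $\gamma=\smat abcd\in\Gamma_0(M)$. By Proposition \ref{generation}, $F$ is modular.

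It remains to prove cuspidality. Let $A\in\SL_n(K)$. Locally $A^{-1}\in\smat{A_1}y0a\GL_n(\Oo_\ell)$ for some $A_1,y,a$, and then
$$c_\ell(T_S(x,t)[A^{-1}])=c_\ell\bigl(T_{S[A_1]}(A_1^{-1}(y+xa),\,a\overline at)\bigr).$$
This function of $(t,x)$ again lies in $\pi_\ell\otimes\omega$. So each part $(F|_k\bm(A))_S$ has the form $\mathcal J(\Psi)$. By \eqref{equivariance}, only positive definite matrices occur in the expansion of $F|_k\bm(A)\iota(\gamma)$, for any $\gamma\in\SL_2(\Q)$. Thus $F$ vanishes on the boundary component attached to any isotropic line in $\bm(A)\iota(\gamma)(K^n\oplus0)$.

Every isotropic line is of this kind. Indeed, some $\bm(A)^{-1}$ takes a given isotropic vector to $(a;c)$ with $c_1=\dots=c_{n-1}=0$. Then $(a_n,c_n)$ is proportional to a rational vector, and some $\iota(\gamma)^{-1}$ makes $c_n=0$. So $F$ is a cusp form.
\end{proof}

Suppose $n\not\equiv3\pmod4$. Take $S_0$ from Lemma \ref{matrices}(2), and let $L=\Oo^{n-1}\subset L^\vee$ be the corresponding global lattices. Fix representatives $x$ of $L^\vee/L$. For any Fourier series $F$ define the descent
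$$\mR F=\sum_{m\geq0}\sum_xC_F(T_{S_0}(x,m/D_n))\,q^m.$$

\begin{prop}\label{descent}
Let $n\not\equiv3\pmod4$. Then $\mR$ maps $S_k^{(n)}(M,\psi)$ to $S_\kappa(MD_n,\psi\chi)$, and $\mR\mL_Mf=f^*$. If $\gcd(M,D_n)=1$, then $\mL_Mf^*=2^\varpi\mL_Mf$, where $\varpi$ is the number of primes dividing $D_n$.
\end{prop}

\begin{proof}
Let $F\in S_k^{(n)}(M,\psi)$, and write $F_{S_0}=\sum_xh_x\vartheta_x$, where $\vartheta_x$ is the theta series of $x+L$. The $h_x$ are cusp forms of weight $\kappa$. Under $\Gamma_0(M)$ they transform by $\psi$ times the dual of the Weil representation. As in Lemma \ref{localdescent}, $h=\sum h_x$ transforms by $\psi\chi$ under the subgroup defined by $D_n\mid b$. Since $\mR F(\tau)=h(D_n\tau)$, the first assertion follows.

The second follows from \eqref{product}, using Lemma \ref{localdescent} at $\ell\nmid M$ and Lemma \ref{matrices}(2) at $\ell\mid M$.

For the third put $g=f^*-2^\varpi f$. If $m$ is prime to $D_n$, then $\nu(m)\in\{0,2^\varpi\}$, so $a_m(g^*)=\nu(m)(\nu(m)-2^\varpi)a_m(f)=0$. The quotient of the level $MD_n$ by the conductor of $\psi\chi$ is prime to $D_n$. Hence $g^*=0$ by \cite[Theorem 4.6.8(1)]{Miyake}, and $\mL_Mg=0$ by \eqref{triangular}.
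\end{proof}

\section{The Hecke action}\label{s5}

For $p\mid M$ we use the arithmetically normalized operator $U_pF=\sum C_F(pT)q^T$.

\begin{prop}\label{hecke}
\begin{enumerate}
\item If $p\mid M$, then $U_p\mL_Mf=\mL_M\T_p^nf$.
\item Let $\ell\nmid M$ and let $f$ be an eigenform of $\T_\ell$. Then the Hecke algebra of $(G(\Q_\ell),G(\Z_\ell))$ acts on $\mL_Mf$ by the same character as on $\varphi_s\in I(s)$, where $\ell^{-s}=\ell^{-n}\beta_\ell/\alpha_\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\Delta(pT)=p^n\Delta(T)$ and $P_\ell(pT)=P_\ell(T)$ for $\ell\neq p$. So $t(pT)=\T_p^nt(T)$, which is (1).

Every coset in $G(\Q_\ell)/G(\Z_\ell)$ has a representative $g=\bn(B)\bm(A)$ with $A\in\GL_n(\Oo[1/\ell])$ and $\det A=\ell^j$. At $g$, the $T$-th Fourier coefficient of the adelic form attached to $F=\mL_Mf$ is
$$e_\ell(\tr TB)(\psi(\ell)\ell^k)^{-j}C_F(T[A]).$$
Only the factor at $\ell$ of $t(T[A])$ depends on $A$, and $\psi(\ell)\ell^k=\ell^n\alpha_\ell\beta_\ell$. So, up to a factor independent of $g$, this coefficient equals
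$$e_\ell(\tr TB)\,|\det A|^{2n-s}F_\ell(T[A];\ell^{-s}).$$
For large $\operatorname{Re}s$ the last function is a multiple of $\int\varphi_s(J\bn(B')g)e_\ell(-\tr TB')\,dB'$. It therefore has the Hecke eigenvalues of $\varphi_s$, and by continuation this holds for all $s$. By strong approximation, (2) follows.
\end{proof}

\section{Ikeda lift of overconvergent forms}\label{s6}

Fix a prime $p$, an integer $N$ prime to $p$, a character $\psi$ modulo $N$ and an isomorphism $\C\cong\C_p$. Let $v$ be the valuation with $v(p)=1$. For a Fourier series $F$, let $v(F)$ be the infimum of the valuations of its coefficients.

\subsection{The $p$-adic lift}
Let $\mV$ be the completion, with respect to $v$, of the sum of the spaces $S_\kappa(Np^aD_n,\psi\varepsilon\chi)$. Here $\kappa\geq1$, $a\geq1$, and $\varepsilon$ is a character modulo $p^a$. By the work of Katz \cite{KatzH} and Hida \cite[\S1]{Hida}, each $z\in\Z_p^\times$ acts on $\mV$ by an isometry $[z]$ which is $z^\kappa\varepsilon(z)$ on the above space. We call the characters of this action weights. If $p\mid D_n$, they differ from the usual weight-characters by the factor $\chi_p$.

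The operators $\langle\ell\rangle=\psi(\ell)\ell^{-1}[\ell]$ for $\ell\nmid Np$, and hence all $\T_\ell$, have norm at most $1$ on $\mV$. So does $\T_\ell^{-1}$ for $\ell\mid D_n$, $\ell\nmid Np$. Indeed, the eigenvalues of $\T_\ell$ are algebraic integers dividing a power of $\ell$. So on any finite sum of the above spaces, $\T_\ell^{-1}$ is a polynomial in $\T_\ell$ with $p$-integral coefficients.

It follows that the maps $\mL_{Np^a}$ and $f\mapsto f^*$ extend to linear maps $\mL$ and $f\mapsto f^*$ on $\mV$. They are given by the formulas of Definition \ref{deflift}, and
\begin{equation}\label{bounded}
v(\mL f)\geq v(f),\qquad v(f^*)\geq v(f).
\end{equation}

We now compare $\mL$ with the lift $\mL_N$ of level prime to $p$. For $f\in S_\kappa(ND_n,\psi\chi)$ put $v^\flat(f)=\min_{\gamma\in\SL_2(\Z)}v(f|_\kappa\gamma)$. If $p\nmid D_n$, then $v^\flat(f)=v(f)$ by the $q$-expansion principle.

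\begin{lemma}\label{compare}
If $\kappa>n$ and $f\in S_\kappa(ND_n,\psi\chi)$, then
$$v(\mL f-\mL_Nf)\geq v^\flat(f)+\kappa-n-1.$$
\end{lemma}

\begin{proof}
The two operators $t(T)$ have the same factors away from $p$. Their product is a $p$-integral polynomial in the $\T_\ell$ with $\ell\neq p$. So it suffices to prove the bound for
$$a_m(P_p(T;\alpha_p,\beta_p)f)-a_{mp^e}(f),\qquad p\nmid m,\quad e=\ord_p\Delta(T).$$
In \eqref{PQ} we have $v(z_j\langle p\rangle^j)\geq j(\kappa-n-1)$. If $p\nmid D_n$, then $a_m(Q_p(p^i)f)=a_{mp^i}(f)$, and we are done.

Let $p\mid D_n$, and let $p^c$ be the conductor of $\chi_p$, so $c\leq3$. Now $a_m(\alpha_p^if)=a_{mp^i}(f)$, and it suffices to show
\begin{equation}\label{beta}
v(a_m(\beta_p^jf))\geq v^\flat(f)+\kappa-2\qquad(j\geq1).
\end{equation}
Write the Atkin--Lehner matrix at $p$ as $W=\gamma_0\diag(p^c,1)$ with $\gamma_0\in\SL_2(\Z)$. Let $\mathfrak g$ be the Gauss sum of $\chi_p$. By Atkin and Li \cite[\S1 and Theorem 2.1]{AL}, for $p\nmid m$ and $i\geq0$,
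$$a_{mp^i}(f|W)=\zeta\,\mathfrak g\,p^{c(\kappa/2-1)}a_m(\alpha_p^{-c}\beta_p^if),$$
where $\zeta$ is a root of unity independent of $f$. They give this for newforms. It extends to oldforms by their Proposition 1.5, and then by linearity.

Equivalently, $\zeta'\mathfrak g\,p^{-c\kappa}a_m(\beta_p^{i+c}f)$ is a Fourier coefficient of $f|_\kappa\gamma_0$, for a root of unity $\zeta'$. As $v(\mathfrak g)=c/2$, we get $v(a_m(\beta_p^jf))\geq v^\flat(f)+c\kappa-c/2$ for $j\geq c$.

For $1\leq j<c$ write $\beta_p^jf=\langle p\rangle^{j-c}\beta_p^c\T_p^{c-j}f$. Each $(\T_pf)|_\kappa\gamma$ is a sum of terms $p^{-1}a^\kappa(f|_\kappa\gamma')((a\tau+b)/d)$ with $ad=p$ and $\gamma'\in\SL_2(\Z)$. Hence $v^\flat(\T_pf)\geq v^\flat(f)-1$. The previous bound then gives $v(a_m(\beta_p^jf))\geq v^\flat(f)+j\kappa-c/2$. This proves \eqref{beta}.
\end{proof}

\subsection{Integral weights}
We need a substitute for the Hasse invariant. The construction by lattices with an automorphism of order $p$ is that of \cite{BN,HN}.

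\begin{lemma}\label{hasse}
There is an even $w>0$ divisible by $p-1$ such that, in degree $n$ and in degree $1$, there is a form of weight $w$ and level one with coefficients in $\Z$ which is $\equiv1\pmod p$.
\end{lemma}

\begin{proof}
Let $Y$ be the Gram matrix of a positive unimodular $\Z$-lattice with an automorphism of order $p$ fixing no nonzero vector. For $p=2$ take $\Z$. For odd $p$, take the overlattice of the root lattice $A_{p-1}^4$ given by an isotropic plane in its discriminant group $\mathbf F_p^4$. A Coxeter element acts trivially on this group, so it preserves the overlattice.

By Lemma \ref{matrices} in degree $4$, there is $T_4\in\mS_4^+$ with $\Delta(T_4)=1$. Let $w$ be the size of $T=T_4\otimes Y$. Then $\Delta(T)=1$, so $\Oo^w$ with the quadratic form $T[x]$ is an even unimodular $\Z$-lattice. Hence $\sum_{X\in M_{w,n}(\Oo)}q^{T[X]}$ is invariant of weight $w$ under $\iota(\SL_2(\Z))$. By Proposition \ref{generation} it is modular of level one. The automorphism acts freely on the nonzero $X$, which gives the congruence. The same series works in degree $1$.
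\end{proof}

Fix any such $w$, and such forms $\E$ in degree $n$ and $E$ in degree $1$. If $p\equiv1\pmod4$ and $p\nmid D$, one may take $w=p-1$ by \cite{HN}.

To treat families at the same time, we allow coefficients in a reduced $\C_p$-affinoid algebra $\I$, with $v$ its spectral valuation. Spaces of classical forms are tensored with $\I$, and all maps are extended $\I$-linearly and continuously. Single forms correspond to $\I=\C_p$.

\begin{definition}\label{defoc}
Let $r>0$ and $\kappa,k\in\Z$. A $q$-series $f$ is \emph{$r$-overconvergent of weight $\kappa$} if, for some constant $C$,
$$f=\sum_{j\geq0}b_jE^{-j},\qquad b_j\in S_{\kappa+jw}(ND_n,\psi\chi),\quad v^\flat(b_j)\geq rj-C.$$
A Fourier series $F$ of degree $n$ is \emph{$r$-overconvergent of weight $k$} (and character $\psi$) if, for some $C$,
$$F=\sum_{j\geq0}B_j\E^{-j},\qquad B_j\in S^{(n)}_{k+jw}(N,\psi),\quad v(B_j)\geq rj-C.$$
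\end{definition}

The second condition is equivalent to the existence of $F_j\in S^{(n)}_{k+jw}(N,\psi)$ with $v(F-F_j\E^{-j})\geq rj-C'$ for all $j\geq0$.

These are Katz expansions \cite{Katz}, converging where $v(E)<r$, respectively $v(\E)<r$. If $p\nmid D_n$, the union over $r$ of the elliptic spaces is the usual space of overconvergent cusp forms. If $p\mid D_n$, a usual overconvergent cusp form of weight-character $z^\kappa\chi_p(z)$ is the product of a fixed classical Eisenstein series of character $\chi_p$ and an overconvergent cusp form of integral weight and level prime to $p$. So it too is $r$-overconvergent for some $r>0$.

\begin{thm}\label{radius}
Let $0<r\leq w/(w+1)$. If $f$ is $r$-overconvergent of weight $\kappa$, with constant $C$, then $\mL f$ is $r$-overconvergent of weight $k=\kappa+n-1$. More precisely, for each $h\geq0$ there is $F_h\in S^{(n)}_{k+hw}(N,\psi)$ with
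$$v(\mL f-F_h\E^{-h})\geq rh-C-\max(0,n+1-\kappa).$$
\end{thm}

\begin{proof}
The space $\mV$ is stable under multiplication by $E$ and by $E^{-1}=\lim E^{p^a-1}$. So $f\in\mV$. By \eqref{bounded} we may discard the terms $b_jE^{-j}$ with $j>h$. Fix $j\leq h$, and for $s\in\Z$ put
$$y_s=\mL(b_jE^{s-j})\,\E^{-s}.$$
We have to approximate $y_0$.

Let $\delta$ be the forward difference in $s$. For $b\in\mV$ and a bounded series $B$,
$$\delta\bigl(\mL(bE^s)B\E^{-s}\bigr)=\mL(b(E-1)E^s)\,B\E^{-1}\E^{-s}+\mL(bE^s)\,B(\E^{-1}-1)\E^{-s}.$$
Both terms have the original shape, with $v(b)+v(B)$ raised by at least $1$. So by induction and \eqref{bounded},
\begin{equation}\label{differences}
v(\delta^iy_s)\geq v(b_j)+i.
\end{equation}

Put $s_0=j+\lceil(h-j)/(w+1)\rceil$ and $m=h-s_0+1$. Then $j\leq s_0\leq h$, and
\begin{equation}\label{nodes}
\min(m,ws_0)\geq\frac w{w+1}(h-j)\geq r(h-j).
\end{equation}
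In $\Z[\delta]$ we have $(1+\delta)^{s_0}\sum_{i<m}\binom{-s_0}i\delta^i\equiv1\pmod{\delta^m}$. With \eqref{differences} and \eqref{nodes} this gives
$$v\Bigl(y_0-\sum_{i<m}\binom{-s_0}i\delta^iy_{s_0}\Bigr)\geq v(b_j)+m\geq rh-C.$$
The sum is a $\Z$-linear combination of the $y_s$ with $s_0\leq s\leq h$.

For such $s$ the form $b=b_jE^{s-j}$ is classical of weight $\kappa+sw$, and $v^\flat(b)\geq rj-C$. Put $B=\mL_Nb$ if $\kappa+sw>n$, and $B=0$ otherwise. By Lemma \ref{compare} in the first case and \eqref{bounded} in the second,
$$v(y_s-B\E^{-s})\geq rj-C+\kappa+sw-n-1\geq rh-C+\kappa-n-1.$$
Finally $B\E^{h-s}\in S^{(n)}_{k+hw}(N,\psi)$ by Theorem \ref{lift}. Summing over $s$ and $j$ gives $F_h$.
\end{proof}

\begin{thm}\label{converse}
Suppose that $n\not\equiv3\pmod4$ and $\gcd(D_n,Np)=1$. Let $f\in\mV$, $\kappa\in\Z$ and $k=\kappa+n-1$.
\begin{enumerate}
\item For $0<r\leq w/(w+1)$, the series $\mL f$ is $r$-overconvergent of weight $k$ if and only if $f^*$ is $r$-overconvergent of weight $\kappa$.
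\item For $\kappa,a\geq1$, we have $\mL f\in S_k^{(n)}(Np^a,\psi\varepsilon)$ if and only if $f^*\in S_\kappa(Np^aD_n,\psi\varepsilon\chi)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{descent} and continuity, $f^*\in\mV$, $\mR\mL f=f^*$ and $\mL f^*=2^\varpi\mL f$. Together with Theorem \ref{lift} and Proposition \ref{descent} this gives (2). Together with Theorem \ref{radius} it gives the ``if'' part of (1).

For the other direction write $\mL f=\sum B_j\E^{-j}$ as in Definition \ref{defoc}. Repeat the proof of Theorem \ref{radius} with $y_s=\mR(B_j\E^{s-j})E^{-s}$. The estimate \eqref{differences} holds because $v(\mR F)\geq v(F)$. For $s\geq j$ the series $y_sE^s$ lies in $S_{\kappa+sw}(ND_n,\psi\chi)$ by Proposition \ref{descent}, so there is no further error term. Since $v^\flat=v$ here, $f^*$ is $r$-overconvergent.
\end{proof}

\begin{rem}\label{E2}
The degrees $n\equiv3\pmod4$ behave differently. Let $N=1$, let $p\geq5$ split in $K$, and let $f=(E_2(p\tau)-E_2(\tau))/24$, where $E_2=1-24\sum\sigma_1(m)q^m$. This is a $p$-adic form of level one and weight $2$ without constant term, so $f\in\mV$. It is not overconvergent, because $E_2(\tau)-pE_2(p\tau)$ is classical and $E_2$ is not overconvergent \cite{CGJ}. The $T$-th coefficient of $\mL f$ is $\Delta(T)\prod_{\ell\neq p}F_\ell(T;\ell^{-n-1})$.

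Take the genus of positive lattices locally isometric to $H^{\oplus(n+1)/2}$, which exists by the proof of Lemma \ref{matrices}. Form its genus theta series of degree $n$, summing only over $n$-tuples that are independent modulo a fixed prime above $p$. No singular $T$ occurs. The local density is $b_\ell(T,n+1)$ at $\ell\neq p$. At $p$ it is constant on $\mS_{n,p}=M_n(\Z_p)$, because $X_2\mapsto{}^tX_2X_1$ is linear and surjective when $X_1$ has rank $n$ modulo $p$. The archimedean density is a multiple of $\det T$. By the Siegel--Weil formula \cite{Ichino}, $\mL f$ is a multiple of this theta series. So it is a classical modular form.
\end{rem}

\subsection{Arbitrary weights}
Let $u=1+p$, or $u=5$ if $p=2$. For $x\in\I$ with $v(x)>0$, let $\eta_x$ be the character of $\Z_p^\times$ which is trivial on the torsion subgroup and has $\eta_x(u)=1+x$. Over a connected affinoid every weight has the form $z^\kappa\eta_x$ with $\kappa\in\Z$.

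Let $\mE(X)\in\Z_p[[X]][[q]]$ be the Eisenstein family with constant term $1$ \cite{Coleman,CM}. At $x_j=u^{jw}-1$, for $j\geq1$, it specializes to the $p$-stabilization of the normalized level one Eisenstein series $G_{jw}$. In particular
\begin{equation}\label{eis}
v(\mE(x_j)-G_{jw})\geq jw-1.
\end{equation}
As in \cite{CM}, an \emph{overconvergent cusp form of weight $z^\kappa\eta_x$} is a product $g\,\mE(x)$, where $g$ is $r$-overconvergent of weight $\kappa$ for some $r>0$.

In degree $n$ we use the series $\E^s=\exp(s\log\E)$, which converges for $v(s)\geq2$.

\begin{definition}\label{defany}
A Fourier series $F$ of degree $n$ is an \emph{overconvergent cusp form of weight $z^k\eta_x$} if the following two conditions hold.
\begin{enumerate}
\item It is a $p$-adic cusp form of that weight. That is, $F$ is a limit of finite sums $\sum_iF_i$ with $F_i\in S_i^{(n)}(N,\psi)$, such that $\sum_iz^iF_i$ tends to $z^k\eta_x(z)F$ for every $z\in\Z_p^\times$.
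\item There is an $h\geq1$, divisible by $w$ and by the order of $\psi$, such that
$$s(x)=\frac hw\Bigl(k+\frac{\log(1+x)}{\log u}\Bigr)$$
has valuation at least $2$, and $F^h\E^{-s(x)}$ is $r$-overconvergent of weight $0$ and trivial character for some $r>0$.
\end{enumerate}
\end{definition}

Condition (2) is Coleman's definition of overconvergence \cite{Coleman}, applied to a power of $F$ whose weight is close enough to the trivial one. For odd $p$ unramified in $K$, sheaves of overconvergent forms were constructed by Brasca \cite{Brasca}. We do not use them. The definition by Fourier expansions makes sense for every $p$.

\begin{thm}\label{anyweight}
Let $f$ be an overconvergent cusp form of weight $z^\kappa\eta_x$ with coefficients in $\I$. Then $\mL f$ is an overconvergent cusp form of weight $z^k\eta_x$ with coefficients in $\I$, where $k=\kappa+n-1$.
\end{thm}

\begin{proof}
Write $f=g\,\mE(x)$ with $g$ an $r$-overconvergent form, where we may assume $r\leq w/(w+1)$. Write $\mE(X)=\sum\mE_iX^i$. The interpolation polynomials of $\mE$ at $x_1,\dots,x_m$ converge to $\mE$ coefficientwise as $m\to\infty$. So each $\mE_i$ is a limit of linear combinations of the $\mE(x_j)$, and $g\mE_i\in\I\widehat\otimes\mV$. By \eqref{bounded},
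$$\mathcal G(X)=\sum_i\mL(g\mE_i)X^i$$
has bounded coefficients, and $\mathcal G(x)=\mL f$.

The form $gG_{jw}$ is $r$-overconvergent of weight $\kappa+jw$, with a constant independent of $j$. By Theorem \ref{radius} and \eqref{eis}, there are $F_j\in S^{(n)}_{k+2jw}(N,\psi)$ and a constant $C_1$ with
\begin{equation}\label{atnodes}
v(\mathcal G(x_j)-F_j\E^{-j})\geq rj-C_1\qquad(j\geq1).
\end{equation}

Choose a rational $\lambda$ with $0<2\lambda\leq\min(1,v(x))$. Put $c=v(u^w-1)+1$, and choose an integer $b$ with $rb\geq c+\lambda$. For $m\geq1$ let $L_j$ be the Lagrange polynomials for the nodes $x_j$ with $bm\leq j\leq bm+m$. We have $v(x_i-x_j)=v(u^w-1)+v(i-j)$ and $v(m!)\leq m$. Hence $v(L_j(x))\geq-cm$, and
\begin{equation}\label{gain}
v(L_j(x))+rj\geq\lambda m.
\end{equation}

Let $\mathcal H(X)$ be any power series bounded on the disc $v(X)\geq\lambda$. Divide it with remainder by $\prod(X-x_j)$. This product has Gauss valuation $(m+1)\lambda$ on the disc, and valuation at least $2(m+1)\lambda$ at $x$. Therefore
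\begin{equation}\label{lagrange}
v\Bigl(\mathcal H(x)-\sum_jL_j(x)\mathcal H(x_j)\Bigr)\geq\lambda m-C_{\mathcal H},
\end{equation}
with $C_{\mathcal H}$ independent of $m$.

Apply \eqref{lagrange} to $\mathcal G(X)$ and to $z^k\eta_X(z)\mathcal G(X)$. By \eqref{atnodes} and \eqref{gain}, as $m\to\infty$,
$$\sum_jL_j(x)F_j\E^{-j}\to\mL f,\qquad\sum_jL_j(x)z^{k+jw}F_j\E^{-j}\to z^k\eta_x(z)\mL f.$$
Moreover $F_j\E^{-j}$ is the limit of the cusp forms $F_j\E^{p^a-j}$ of weight $k+jw+p^aw$. This proves condition (1) of Definition \ref{defany}.

For condition (2), take $h$ so divisible by $p$ that $s(X)$ has Gauss valuation at least $2$ on the disc. Then $\mathcal H(X)=\mathcal G(X)^h\E^{-s(X)}$ is bounded there. Since $s(x_j)=h(k+jw)/w$, the estimate \eqref{atnodes} gives
$$v\bigl(\mathcal H(x_j)-F_j^h\,\E^{-h(k+2jw)/w}\bigr)\geq rj-C_2.$$
Here $F_j^h$ is a cusp form of weight $h(k+2jw)$ and trivial character. Put $d_m=hk/w+2h(b+1)m$. By \eqref{gain} and \eqref{lagrange}, there is $B_m\in S^{(n)}_{d_mw}(N,1)$ with
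$$v(\mathcal H(x)-B_m\E^{-d_m})\geq\lambda m-C_3.$$
Since $d_m$ is linear in $m$, the series $\mathcal H(x)=(\mL f)^h\E^{-s(x)}$ is $r'$-overconvergent of weight $0$, with $r'=\lambda/(2h(b+1))$.
\end{proof}

\section{A $p$-adic interpolation of the Ikeda lift}\label{s7}

We keep $K$, $n$, $p$, $N$ and $\psi$ arbitrary, with $p\nmid N$. Let $\I$ be either a local domain finite over the Iwasawa algebra and containing the values of $\psi$, or a connected reduced affinoid algebra. A \emph{point} is a continuous homomorphism $y:\I\to\C_p$ compatible with the scalars.

By a \emph{family} we mean a series $\mF=\sum a_mq^m\in\I[[q]]$ with $a_1=1$, together with a continuous character $\boldsymbol\kappa:\Z_p^\times\to\I^\times$. We require each specialization $\mF_y$ to be an overconvergent cusp form in $\mV$ of weight $\boldsymbol\kappa_y$, and an eigenform of $\T_\ell$ for all $\ell\nmid N$. Every cuspidal Hida family or Coleman family is of this kind for suitable $N$ and $\psi$ \cite{Hida,Coleman,CM}. It suffices that its tame level divide $ND_n$ and that its tame character be the prime-to-$p$ part of $\psi\chi$.

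For $\ell\nmid Np$ define $\alpha_\ell,\beta_\ell$ by
$$\alpha_\ell+\chi(\ell)\beta_\ell=a_\ell,\qquad\alpha_\ell\beta_\ell=\psi(\ell)\boldsymbol\kappa(\ell)\ell^{-1}.$$
If $\ell\mid D_n$, then $\T_\ell$ is an invertible isometry of $\mV$, so $a_\ell\in\I^\times$. Write $m_{Np}$ for the largest divisor of $m$ composed of primes dividing $Np$. The elements
$$\mathcal C(T)=a_{\Delta(T)_{Np}}\prod_{\ell\nmid Np}P_\ell(T;\alpha_\ell,\beta_\ell),\qquad a_m^*=a_{m_{Np}}\prod_{\ell\nmid Np}Q_\ell(m;\alpha_\ell,\beta_\ell)$$
then lie in $\I$.

\begin{thm}\label{main}
For every family $\mF$, the $\I$-adic series $F_{\mF}=\sum_{T\in\mS_n^+}\mathcal C(T)q^T$ has the following properties.
\begin{enumerate}
\item At every point $y$ with $\mF_y\in S_\kappa(Np^aD_n,\psi\varepsilon\chi)$, where $\kappa,a\geq1$ and $\varepsilon$ is any character modulo $p^a$, the specialization $F_{\mF,y}$ is the Ikeda lift
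$$\mL_{Np^a}\mF_y\in S^{(n)}_{\kappa+n-1}(Np^a,\psi\varepsilon).$$
The Hecke algebras at all $\ell\nmid Np$ act on it as in Proposition \ref{hecke}(2).
\item We have $U_pF_{\mF}=a_p^nF_{\mF}$.
\item At every point $y$, the series $F_{\mF,y}$ is an overconvergent cusp form of weight $z^{n-1}\boldsymbol\kappa_y$. If $\I$ is affinoid and $\mF$ is overconvergent over $\I$, as a Coleman family is, then $F_{\mF}$ is overconvergent over $\I$.
\item The $\mathcal C(T)$ generate the same ideal of $\I$ as the $a_m^*$ with $\nu(m)\neq0$. If $n\not\equiv2\pmod4$, then $\mathcal C(T)=1$ for some $T$.
\item Let $n\equiv2\pmod4$, and let $\rho_y$ be the semisimple Galois representation attached to $\mF_y$. If $F_{\mF,y}=0$, then $\rho_y\cong\rho_y\otimes\theta$ for an odd character $\theta$ which is a product of some of the $\chi_\ell$. If $p$ is odd and $v(F_{\mF,y})>0$, the same holds for the semisimplified reduction of $\rho_y$.
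\end{enumerate}
\end{thm}

\begin{proof}
By Definition \ref{deflift}, $F_{\mF,y}=\mL\mF_y$ for every $y$. So (1) follows from Theorem \ref{lift} and Proposition \ref{hecke}. Part (2) is the identity $t(pT)=\T_p^nt(T)$. Part (3) is Theorem \ref{anyweight}.

By \eqref{triangular}, each $\mathcal C(T)$ lies in the ideal generated by the $a_m^*$ with $\nu(m)\neq0$. By Lemma \ref{matrices}(1) each such $m$ is a value $\Delta(T)$. So \eqref{triangular} gives the opposite inclusion by induction on $m$. If $n\not\equiv2\pmod4$, then $\nu(1)\neq0$, and $\Delta(T)=1$ gives $\mathcal C(T)=1$. This proves (4).

For (5), let $\rho$ be $\rho_y$ or its semisimplified reduction, and let $\Theta$ be the group generated by the $\chi_\ell$. Let $\ell'\nmid NDp$ be a prime with $\theta(\ell')=\theta(-1)$ for all $\theta\in\Theta$. As $\sigma=-1$, we have $\nu(\ell')\neq0$. So some $T$ has $\Delta(T)=\ell'$, and then $\mathcal C(T)=a_{\ell'}$. Thus $\tr\rho$ vanishes at the Frobenius elements of all such primes. By Chebotarev's theorem,
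$$\sum_{\theta\in\Theta}\theta(-1)\tr(\rho\otimes\theta)=0.$$

We now use the linear independence of irreducible characters, in characteristic different from $2$. If $\rho$ is irreducible, the sum of $\theta(-1)$ over the stabilizer of $\rho$ in $\Theta$ vanishes. This stabilizer is a $2$-group, so it contains an odd character. If $\rho=\rho_1\oplus\rho_2$, the vanishing of the coefficient of $\rho_1$ forces $\rho_1=\rho_2\theta$ for an odd $\theta\in\Theta$. In both cases $\rho\cong\rho\otimes\theta$.
\end{proof}

\begin{rem}
Let $n=2$, and let $\epsilon(T)$ be the largest integer $d$ with $T/d\in\mS_2$. By the formula for the Siegel series of degree two \cite{Krieg}, \cite[\S16]{Ikeda}, one has $z_j=\ell^j$ in \eqref{PQ} if $\ell^j\mid\epsilon(T)$, and $z_j=0$ otherwise. Hence
$$\mathcal C(T)=\sum_{\substack{d\mid\epsilon(T)\\ \gcd(d,Np)=1}}\psi(d)\boldsymbol\kappa(d)\,a^*_{\Delta(T)/d^2},$$
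which is the Maass relation. Now take $N=1$, and let $K$, $p$ and $y$ be as in \cite{BK}. If $\mF_y$ is the ordinary $p$-stabilization of a newform $h$, then $\mF_y^*$ is the $p$-stabilization of $h-h^c$. So at these points $-i\sqrt D\,F_{\mF}$ specializes to the Maass lifts interpolated in \cite[Theorem 6.3]{BK}.

The exception in Theorem \ref{main}(5) does occur. In the same setting, if $h$ has complex multiplication by $K$, then $h=h^c$ and the lift is zero. In level one such vanishing was determined by Ikeda \cite[\S15]{Ikeda}.
\end{rem}

\end{document}
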